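# Elementary moves in Burnside groups: a short proof of Coulon's criterion

Claude

*Autonomous unpublished manuscript*

**Abstract.** R. Coulon showed that a reduced word is trivial in a free Burnside group of large odd exponent $n$ exactly when it can be erased by elementary moves, each acting on almost half of an $n$-th power. He also gave a criterion for equality in the periodic quotients of torsion-free hyperbolic groups. We give a short proof of both statements. We allow moves at every stage of the Delzant–Gromov construction and show, by minimising a sum of two distances, that each stage simulates the next.

## Introduction

For a group $G$ and an integer $n$, write $G^n$ for the subgroup generated by the $n$-th powers. If $\mathbf F$ is a free group of finite rank at least two, $\mathbf F/\mathbf F^n$ is a free Burnside group. Burnside asked whether it must be finite [Bur02]. Novikov and Adian showed that it is infinite for large odd $n$ [NA68]. Other proofs were found by Ol'shanskiĭ [Ol82], by Delzant and Gromov [DG08], and by Atkarskaya, Rips and Tent [ART23]. The result was extended to periodic quotients of torsion-free hyperbolic groups [Ol91, DG08] and to even exponents [Iva94, Lys96].

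It is classical that a non-empty reduced word without large powers is non-trivial in $\mathbf F/\mathbf F^n$. Coulon turned this sufficient condition into a characterisation [Cou12, Cou18]. A *$(\xi,n)$-elementary move* takes a reduced word $pu^ms$, with $m>n/2-\xi$ an integer, to the reduced form of $pu^{m-n}s$.

**Theorem 1** (Coulon). *There are $\xi$ and $n_0$ such that, for every odd $n\geq n_0$, a reduced word is trivial in $\mathbf F/\mathbf F^n$ if and only if finitely many $(\xi,n)$-elementary moves take it to the empty word.*

Now let $G$ be a torsion-free group acting properly and cocompactly on a proper geodesic $\delta_X$-hyperbolic space $X$ with base point $x_0$. For $v\in G\setminus\{1\}$, put $[v]=\inf_x|vx-x|$. Let $Y_v$ be the $10\delta_X$-neighbourhood of the union of the geodesics joining the two fixed points of $v$ at infinity. The overlap of two subsets is
$$|Y\cap Z|=\tfrac12\sup_{y,y'\in Y,\ z,z'\in Z}\max\big\{0,\ |y-y'|+|z-z'|-|y-z|-|y'-z'|\big\}.$$
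Here a $(\xi,n)$-elementary move takes a point $y$ to $v^{-n}y$, and is allowed when $|[x_0,y]\cap Y_v|\geq[v^m]$ for some $m\geq n/2-\xi$.

**Theorem 2** (Coulon). *Let $G$ be a non-elementary torsion-free group acting freely, properly and cocompactly by isometries on a proper geodesic hyperbolic space $X$ with base point $x_0$. There are $\xi$ and $n_0$ such that the following holds for every odd $n\geq n_0$. Elements $g,g'\in G$ have the same image in $G/G^n$ if and only if $gx_0$ and $g'x_0$ can be taken to a common point by finitely many $(\xi,n)$-elementary moves.*

As reported in [Cou12], Ol'shanskiĭ observed that Theorem 1 with threshold $n/3$ follows from [Ol82, Lemma 5.5], and that his method could be adapted to the threshold $n/2-\xi$. We do not use this. Like Coulon, we start from the Delzant–Gromov construction (Theorem 4.1), which presents $G/G^n$ as a limit of groups $G_k$ acting on hyperbolic spaces $X_k$. Apart from standard facts on hyperbolic spaces and cones, this is the only result we quote.

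The difficulty is that a power visible in $X_k$ need not be visible in $X$, because earlier relations allow its periods to be spelled in different ways. The proof in [Cou12] is a simultaneous induction on three statements comparing $X_k$ with $X$. It tracks points and isometries that are reduced at all lower ranks. It also requires a theory of "foldable configurations" and a case analysis of chains in a cone-off.

We compare only consecutive ranks, and prove two facts.

- Points of $X_k$ with the same image in $X_{k+1}$ can be moved to a common point.
- Every move in $X_{k+1}$ lifts to a sequence of moves in $X_k$.

The theorems follow at once. Both facts come from Proposition 3.5, which is the new ingredient. To bring a pair $(x,y)$ into good position with respect to a pair $(p,q)$, we minimise $|p-a|+|q-a'|$ over all pairs $(a,a')$ that can be reached from $(x,y)$. No configuration has to be preserved along the way.

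Several ideas come from earlier work. The use of shortest lifts, and of an additive margin restored by rescaling, is from [Cou12]. Proposition 3.2 is a coarse form of the Greendlinger and shape-preservation lemmas there, and we prove it afresh. Lemma 2.2 is an instance of a principle of Kapovich and Rafi [KR14], and Lemma 2.3 is a form of Farb's bounded coset penetration [Far98]. Shortening by rotations about apices is used in [DGO17], and to lift polygons in [DHS21]. Our flips are analogous to the turns of [ART23].

**Outline of the article.** Section 1 recalls the hyperbolic geometry we need. Section 2 contains three lemmas on the cone-off. Section 3 studies one small cancellation quotient and proves the key proposition. Section 4 deduces the theorems.

## 1. Hyperbolic spaces

Fix positive numbers $\delta,\Delta,\rho$ with $\rho\geq10^4\delta$. They will be the absolute constants of Theorem 4.1. We write $O(1)$ for a quantity whose absolute value is bounded in terms of these three numbers only. We write $a\lesssim b$ for $a\leq b+O(1)$, and $a\approx b$ for $a=b+O(1)$. In particular, these errors never depend on a space, a group or an exponent.

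In Sections 1–3, $X$ is a proper geodesic $\delta$-hyperbolic space. Thus the Gromov product $\langle x,y\rangle_w=\frac12(|x-w|+|y-w|-|x-y|)$ satisfies
$$\langle x,z\rangle_w\geq\min\{\langle x,y\rangle_w,\langle y,z\rangle_w\}-\delta .$$
Recall that $\langle x,y\rangle_w\approx d(w,[x,y])$. Induction on $l$ gives
$$\langle z_0,z_l\rangle_w\geq\min_{0\leq i<l}\big\{\langle z_i,z_{i+1}\rangle_w-(i+1)\delta\big\}.\tag{1}$$

**Lemma 1.1** (see [AL06, Lemma 1]). *Let $a_0,\dots,a_l$, with $l\geq2$, satisfy $|a_i-a_{i+1}|>7\delta$ and $\langle a_{i-1},a_{i+1}\rangle_{a_i}\leq2\delta$ for all relevant $i$. Then $\langle a_0,a_l\rangle_{a_i}\leq4\delta$ for all $i$. In particular $a_0\neq a_l$.*

### 1.1. Coordinates along a line

Let $L\colon\mathbf R\to X$ be a geodesic line. A *coordinate* along $L$ is a function $b\colon X\to\mathbf R$ such that $L(b(x))$ is a point of $L$ nearest to $x$. The following facts are clear in a tree, and follow in general from approximation by trees [CDP90, Chap. 8].

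**Lemma 1.2.** *There is a positive $\kappa=O(1)$ such that, for all $x,y,w\in X$:*

1. *$|b(x)-b(y)|\lesssim|x-y|$.*
2. *The distance from $b(w)$ to the interval with endpoints $b(x)$ and $b(y)$ is $\lesssim\langle x,y\rangle_w$.*
3. *If $|b(x)-b(y)|\geq\kappa$, or if $x\in L$, then*
$$|x-y|\approx d(x,L)+|b(x)-b(y)|+d(y,L),$$
*and $[x,y]$ passes within $O(1)$ of $L(t)$ for every $t$ between $b(x)$ and $b(y)$.*

### 1.2. Isometries

The stable length of an isometry $v$ is $\|v\|=\lim_j|v^jx-x|/j$, and $v$ is *hyperbolic* if $\|v\|>0$. An *axis* of a hyperbolic $v$ is a geodesic line from its repelling point to its attracting point. Any two axes are $O(1)$-close after a shift of parameter.

Let $\theta_v(x,y)$ be the supremum of $b(y)-b(x)$ over all axes of $v$ and all coordinates $b$ along them. It is the signed length that $[x,y]$ travels along $v$. For any one choice of $b$ we have $\theta_v(x,y)\approx b(y)-b(x)$. For every isometry $g$ we have the exact identities
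$$\theta_{gvg^{-1}}(gx,gy)=\theta_v(x,y)=\theta_{v^{-1}}(y,x).\tag{2}$$

**Lemma 1.3.** *Let $v$ be hyperbolic, $L$ an axis of $v$, $b$ a coordinate along $L$, and $j\in\mathbf Z$.*

1. *$|v^jL(t)-L(t+j\|v\|)|=O(1)$ for all $t$. Hence $b(v^jx)\approx b(x)+j\|v\|$ and $d(v^jx,L)\approx d(x,L)$.*
2. *If $\theta=\theta_v(x,y)>\kappa$ and $T=j\|v\|$, then*
$$|x-v^{-j}y|\lesssim|x-y|+\max\{T-2\theta,\,-T\}.$$
3. *$|[x,y]\cap Y_v|\gtrsim\theta_v(x,y)$, and $[v^j]\lesssim j\|v\|$ for $j\geq0$.*

*Proof.* (1) Since $v^jL$ is an axis, there is $\tau$ with $|v^jL(t)-L(t+\tau)|=O(1)$ for all $t$. Iterating gives $b(v^{ij}L(0))/i\approx\tau$ for $i\geq1$. As $i\to\infty$, the left side tends to $j\|v\|$. So $\tau\approx j\|v\|$.

(2) Choose $L$ and $b$ with $b(y)-b(x)>\kappa$. By (1) and the triangle inequality,
$$|x-v^{-j}y|\lesssim d(x,L)+|\theta-T|+d(y,L).$$
By Lemma 1.2(3), the right side is $\approx|x-y|+|\theta-T|-\theta$. Finally $|\theta-T|-\theta=\max\{T-2\theta,-T\}$.

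(3) We may assume $b(y)-b(x)>\kappa$. Test the definition of the overlap on $x,y,L(b(x)),L(b(y))$ and use Lemma 1.2(3). The second assertion follows from (1). ∎

## 2. Cone-off over a metric space

### 2.1. Definition

Let $G$ act on $X$ by isometries. Let $R\subset G$ be a set of hyperbolic elements, stable under conjugation and inversion. Let $V_r$ be the invariant cylinder of $r\in R$, as defined in [Cou14]. All we need to know is that $V_r$ is at Hausdorff distance $O(1)$ from the axes of $r$, that $V_{r^{-1}}=V_r$, and that $V_{grg^{-1}}=gV_r$. We assume that overlaps are small:

**(S1)** If $V_{r'}\neq V_r$, every coordinate along an axis of $r$ varies by at most $\Delta$ on $V_{r'}$.

The *cone-off* $\dot X$ is obtained by attaching to $X$ one hyperbolic cone of radius $\rho$ over each cylinder. The cone over $V_r$ is $V_r\times[0,\rho]$, with $V_r\times\{0\}$ collapsed to an apex $c_r$ and $V_r\times\{\rho\}$ glued to $V_r$. We write $\dot d$ for the metric of $\dot X$, and keep $|x-y|$ for that of $X$. Put $\Lambda=\pi\sinh\rho$. We use only the following basic properties [Cou14, Sections 4 and 5].

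- $\dot X$ is a length space on which $G$ acts by isometries, with $g(y,t)=(gy,t)$. The inclusion $X\to\dot X$ is $1$-Lipschitz.
- A point $u=(y,t)$ of the cone over $V_r$ satisfies $\dot d(u,c_r)=t$ and $\dot d(u,y)=\dot d(u,X)=\rho-t$. The open balls of radius $\rho$ about the apices are the cones minus their bases, so they partition $\dot X\setminus X$.
- If $x,y\in X$ and $|x-y|\geq\Lambda$, then $\dot d(x,y)\geq2\rho$.

Define $\operatorname{pr}\colon\dot X\to X$ to be the identity on $X$, to send $(y,t)$ to $y$ for $t>0$, and to send $c_r$ to any point of $V_r$. We say that $u,u'$ *straddle* the apex $c$ if both lie in $B(c,\rho)$ and $\dot d(u,u')=\dot d(u,c)+\dot d(c,u')$.

**Lemma 2.1.** *If $\dot d(u,u')<\rho$, then either $|\operatorname{pr}u-\operatorname{pr}u'|<\Lambda$, or $u,u'$ straddle an apex.*

*Proof.* If the first alternative fails, then
$$2\rho\leq\dot d(u,X)+\dot d(u,u')+\dot d(u',X).$$
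Hence $\dot d(u,X)+\dot d(u',X)>\dot d(u,u')$, and some path from $u$ to $u'$ misses $X$. This path stays in one ball $B(c,\rho)$. The displayed inequality then reads $\dot d(u,c)+\dot d(c,u')\leq\dot d(u,u')$. ∎

### 2.2. Paths in a cone-off

A path $\gamma\colon[0,\ell]\to\dot X$, parametrised by arc length, is *taut* if $\ell\leq\dot d(\gamma(0),\gamma(\ell))+\delta$. Any two points are joined by a taut path, and subpaths of taut paths are taut. In the next two lemmas $\gamma$ is taut and $z=\operatorname{pr}\circ\gamma$.

**Lemma 2.2.** *Every point $w$ on a geodesic of $X$ from $z(0)$ to $z(\ell)$ satisfies $\dot d(w,\gamma)=O(1)$.*

*Proof.* Let $D=\dot d(w,\gamma)=\dot d(w,\gamma(t_0))$. Subdivide $[t_0,\ell]$ at the points $t_i=t_0+i\rho/2$, ending with a possibly shorter interval $[t_{l-1},t_l]$, where $t_l=\ell$. For $i<l$,
$$\dot d(w,\gamma(t_i))\geq\max\{D,\ i\rho/2-\delta-D\}\geq\tfrac34D+\tfrac14(i\rho/2-\delta-D)\gtrsim D/2+i\delta .$$
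By Lemma 2.1, the geodesic $[z(t_i),z(t_{i+1})]$ either has length less than $\Lambda$, or has both ends in the base of a cone containing $\gamma(t_i)$. In both cases it lies within $O(1)$ of $\gamma(t_i)$ in $\dot X$. Its distance to $w$ in $X$ is therefore $\gtrsim D/2+i\delta$, and so is $\langle z(t_i),z(t_{i+1})\rangle_w$.

By (1), $\langle z(t_0),z(\ell)\rangle_w\gtrsim D/2$. Symmetrically, $\langle z(0),z(t_0)\rangle_w\gtrsim D/2$. Hence $0=\langle z(0),z(\ell)\rangle_w\gtrsim D/2$. ∎

**Lemma 2.3.** *Let $r\in R$. If $\dot d(\gamma(t),c_r)>\ell-t$ for all $t\in[0,\ell]$, then $\theta_r(z(0),z(\ell))\approx0$.*

*Proof.* Let $b$ be a coordinate along an axis $L$ of $r$. For $t\leq t'$ we have $\dot d(\gamma(t),\gamma(t'))\leq\ell-t<\dot d(\gamma(t),c_r)$, so $\gamma(t),\gamma(t')$ do not straddle $c_r$. By Lemma 2.1 and (S1), $b(z(t))\approx b(z(t'))$ whenever $|t-t'|<\rho$.

Let $D=O(1)$ be large, and put $s=\max\{\ell-D,0\}$. Applying the last estimate $O(1)$ times gives $b(z(s))\approx b(z(\ell))$. If $s=0$ we are done. Otherwise $\gamma([0,s])$ is at distance more than $D$ from $c_r$. By Lemma 2.2, the geodesic $[z(0),z(s)]$ is at distance $\gtrsim D$ from $c_r$ in $\dot X$, hence at distance $\gtrsim D$ from $L$ in $X$. For $D$ large enough, Lemma 1.2(3) forces $|b(z(0))-b(z(s))|<\kappa$. ∎

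## 3. Small cancellation theory

### 3.1. General framework

We keep the setting of Section 2 and fix a positive integer $n$. Let $N$ be the normal subgroup generated by the $r^n$, for $r\in R$. Put $\bar G=G/N$ and $\bar X=\dot X/N$, with the quotient metric. Bars denote images. The map $X\to\bar X$ is equivariant and $1$-Lipschitz. Write $T_r=n\|r\|$, and let $\mathcal C$ be the set of apices. Besides (S1), we assume the following.

**(S2)** $\bar X$ is proper, geodesic and $\delta$-hyperbolic.

**(S3)** For $h\in N\setminus\{1\}$ and $u\in\dot X$, we have $\dot d(hu,u)\geq\min\{2\dot d(u,\mathcal C),\rho/5\}$. The stabiliser of $c_r$ in $N$ is $\langle r^n\rangle$.

**(S4)** $T_r\geq T_0$ for all $r\in R$.

Here $T_0=O(1)$ is chosen to exceed finitely many constants that appear below. None of these constants depends on $T_0$. Note that $N$ acts freely on $X$, by (S3).

### 3.2. Tame pairs

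**Definition 3.1.** A pair $(x,y)$ of points of $X$ is *tame* if $\theta_r(x,y)\leq T_r-C$ for all $r\in R$. The constant $C$ is given by the next proposition.

By (2), this condition is symmetric in $x$ and $y$.

**Proposition 3.2.** *There is $C=O(1)$ such that every tame pair $(x,y)$ has the following properties.*

1. *If $\bar x=\bar y$, then $x=y$.*
2. *If $w$ lies on a geodesic $[x,y]$, then $\langle\bar x,\bar y\rangle_{\bar w}=O(1)$.*

*Proof.* Let $\gamma\colon[0,\ell]\to\dot X$ be a taut path from $x$ to $y$, and let $z=\operatorname{pr}\circ\gamma$. We claim that
$$|\bar\gamma(s)-\bar\gamma(t)|\geq t-s-3\delta\qquad\text{whenever }0\leq t-s\leq\rho/20.\tag{3}$$

Suppose that (3) fails, and put $u=\gamma(s)$ and $u'=\gamma(t)$. Some $h\in N$ satisfies $\dot d(u,hu')<\dot d(u,u')-2\delta$. Then $h\neq1$ and $\dot d(hu',u')<\rho/10$. By (S3), $u'$ is within $\rho/20$ of an apex $c=c_r$. Thus $h$ moves $c$ by less than $\rho/5$, so it fixes $c$. Hence $h$ is a non-trivial power of $r^n$.

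The points $u,u',hu'$ lie in $B(c,\rho)$. With $\alpha=\dot d(u,c)$ and $\alpha'=\dot d(u',c)$, we have
$$|\alpha-\alpha'|\leq\dot d(u,hu')<\alpha+\alpha'-2\delta .$$
So $\alpha,\alpha'>\delta$, and $u,hu'$ straddle no apex. Lemma 2.1 gives $|z(s)-hz(t)|<\Lambda$. By Lemma 1.3(1),
$$|\theta_r(z(s),z(t))|\gtrsim T_r.\tag{4}$$

Since $T_r$ is large, $|z(s)-z(t)|\geq\Lambda$. By Lemma 2.1 again, $u,u'$ straddle $c$, and so $t-s\geq\alpha+\alpha'$. For $s'\leq s$ we obtain
$$\dot d(\gamma(s'),c)\geq(t-s'-\delta)-\alpha'\geq s-s'+\alpha-\delta>s-s'.$$
Lemma 2.3, applied to $\gamma|_{[0,s]}$, gives $\theta_r(x,z(s))\approx0$. Symmetrically, $\theta_r(y,z(t))\approx0$. With (4), this yields $\theta_r(x,y)\gtrsim T_r$ or $\theta_{r^{-1}}(x,y)\gtrsim T_r$. The error does not depend on $C$, so a large $C=O(1)$ gives a contradiction. This proves (3).

If $\ell\leq\rho/20$, the first assertion follows from (S3) and the second from Lemma 2.2. Otherwise, cut $[0,\ell]$ into at least two equal intervals, of length $\tau\in[\rho/80,\rho/40]$. Put $a_i=\bar\gamma(i\tau)$. By (3),
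$$|a_i-a_{i+1}|>7\delta\qquad\text{and}\qquad\langle a_{i-1},a_{i+1}\rangle_{a_i}\leq3\delta/2 .$$
Lemma 1.1, applied in $\bar X$, shows that $\bar x\neq\bar y$ and $\langle\bar x,\bar y\rangle_{a_i}\leq4\delta$. By Lemma 2.2, $\bar w$ is within $O(1)$ of some $a_i$. ∎

### 3.3. Balanced pairs

**Definition 3.3.** A pair $(p,q)$ is *balanced* if $\theta_r(p,q)\leq T_r/2+B$ for all $r\in R$. The constant $B$ is given by the next lemma.

This condition is also symmetric. Since $T_0$ is large, balanced pairs are tame.

**Lemma 3.4.** *There is $B=O(1)$ with the following properties.*

1. *For all $x,y\in X$, there is $q\in Ny$ such that $(x,q)$ is balanced.*
2. *Every hyperbolic $\bar v\in\bar G$ has a preimage $v\in G$ with an axis on which all pairs of points are balanced.*

*Proof.* In each case we take $r\in R$, put $T=T_r$, and let $\theta$ be the value of $\theta_r$ on the pair considered. We may assume $\theta>\kappa$. It suffices to prove
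$$0\lesssim\max\{T-2\theta,\,-T\},\tag{5}$$
because this gives $\theta\lesssim T/2$ when $T$ is large.

(1) Choose $q\in Ny$ minimising $|x-q|$ up to an error of $1$. Comparing $q$ with $r^{-n}q$ by Lemma 1.3(2) gives (5).

(2) All preimages of $\bar v$ are hyperbolic, since $X\to\bar X$ is $1$-Lipschitz. Choose a preimage $v$ minimising $\|v\|$ up to an error of $1$. Let $L$ be an axis of $v$, and let $p,q\in L$. By (2), we may assume that $p$ precedes $q$ on $L$. By Lemma 1.2(3), we may parametrise $L$ and an axis $L_r$ of $r$ so that
$$|L(t)-L_r(t)|=O(1)\qquad\text{for }0\leq t\leq\theta .$$

We first show that $\theta\lesssim\|v\|$. If $\theta>\|v\|$, the points $L_r(\|v\|)$ and $L_r(\theta)$ are $O(1)$-close to $vL_r(0)$ and $vL_r(\theta-\|v\|)$, hence to $vV_r$. Now $vV_r\neq V_r$, since otherwise $v$ would fix $c_r$ and $\bar v$ would have a fixed point. So (S1) gives $\theta-\|v\|\lesssim0$.

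Since $r^{-n}v$ is also a preimage of $\bar v$, it follows that
$$\begin{aligned}\|v\|-1\leq\|r^{-n}v\|&\leq|vL(0)-r^nL(0)|\\&\lesssim|L(\|v\|)-L(\theta)|+|L_r(\theta)-L_r(T)|\\&\lesssim\|v\|-\theta+|\theta-T| .\end{aligned}$$
This is (5). ∎

### 3.4. Flips

A *flip based at $x$* replaces a point $y$ by $r^{-n}y$, where $r\in R$ satisfies
$$\theta_r(x,y)\geq T_r/2-A .$$
The constant $A$ is given by the next proposition. Flips do not change $\bar y$.

**Proposition 3.5.** *There is $A=O(1)$ with the following property. Let $(p,q)$ be balanced and let $x,y\in X$. There are $h\in N$ and a point $y'$, obtained from $y$ by finitely many flips based at $x$, such that $(p,hx)$ and $(q,hy')$ are tame.*

*Proof.* Let $\mathcal P$ be the set of pairs $(hx,hy')$, where $h\in N$ and $y'$ is obtained from $y$ by flips based at $x$. It is stable under the diagonal action of $N$. By (2), every $(a,a')\in\mathcal P$ satisfies:

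- if $\theta_r(a,a')\geq T_r/2-A$, then $(a,r^{-n}a')\in\mathcal P$;
- if $\theta_r(a',a)\geq T_r/2-A$, then $(r^{-n}a,a')\in\mathcal P$.

For the second rule, apply the first to $r^{-1}$ and translate by $r^{-n}$. Thus the two entries play symmetric roles.

Choose $(a,a')\in\mathcal P$ minimising
$$|p-a|+|q-a'|$$
up to an error of $1$. Suppose that $(p,a)$ or $(q,a')$ is not tame. By symmetry, we may assume $\theta_r(q,a')>T-C$, where $r\in R$ and $T=T_r$. Lemma 1.3(2) gives
$$|q-r^{-n}a'|\lesssim|q-a'|-T.\tag{6}$$

We first try rotating both points. Put $\theta=\theta_r(p,a)$. The pair $(r^{-n}a,r^{-n}a')$ belongs to $\mathcal P$. If $\theta>\kappa$, then minimality, (6) and Lemma 1.3(2) give
$$0\lesssim-T+\max\{T-2\theta,-T\}=\max\{-2\theta,-2T\}.$$
Since $T$ is large, we conclude in all cases that $\theta_r(p,a)\lesssim0$.

As $(p,q)$ is balanced, $\theta_r(p,q)\gtrsim-T/2$. Therefore
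$$\theta_r(a,a')\approx-\theta_r(p,a)+\theta_r(p,q)+\theta_r(q,a')\gtrsim0-T/2+T=T/2 .$$
No error term so far depends on $A$. We choose $A$ to bound the error in this last inequality. Then we may rotate $a'$ alone, that is, $(a,r^{-n}a')\in\mathcal P$. By (6), this contradicts minimality, since $T$ is large. ∎

**Corollary 3.6.** *Let $x,y,z\in X$ with $\bar y=\bar z$. Flips based at $x$ take $y$ and $z$ to a common point.*

*Proof.* By Lemma 3.4(1), choose $q\in Ny=Nz$ with $(x,q)$ balanced. Apply Proposition 3.5 with $p=x$. By Proposition 3.2(1), $hx=x$ and $hy'=q$. Since $N$ acts freely on $X$, we get $h=1$. So flips take $y$ to $q$. The same argument applies to $z$. ∎

### 3.5. Lifting overlaps from $\bar X$ to $X$

**Proposition 3.7.** *There is $E=O(1)$ with the following property. Let $x,y\in X$, let $\bar v\in\bar G$ be hyperbolic, and suppose that*
$$\theta_{\bar v}(\bar x,\bar y)\geq m\|\bar v\|+\eta,$$
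*where $m\in\mathbf N$ and $\eta\geq E$. Then there are a preimage $v'$ of $\bar v$ and a point $y'$, obtained from $y$ by flips based at $x$, such that*
$$\theta_{v'}(x,y')\geq m\|v'\|+\eta-E .$$

*Proof.* Take the preimage $v$ and the axis $L$ given by Lemma 3.4(2). Let $b$ be a coordinate along $L$, and let $\beta$ be a coordinate along an axis of $\bar v$ in $\bar X$. Put $f(t)=\beta\big(\overline{L(t)}\big)$. This function has three properties:

- (a) $|f(t)-f(t')|\lesssim|t-t'|$;
- (b) $f(t+j\|v\|)\approx f(t)+j\|\bar v\|$ for all $j\in\mathbf Z$;
- (c) $f(t)\lesssim f(t')$ if $t\leq t'$.

The first two follow from Lemmas 1.2(1) and 1.3(1). For (c), use (b) to find $t''>t'$ with $f(t'')\geq f(t)$. The pair $(L(t),L(t''))$ is tame. By Proposition 3.2(2) and Lemma 1.2(2), $f(t')$ is within $O(1)$ of $[f(t),f(t'')]$.

By (a) and (b), every real number is within $O(1)$ of a value of $f$. So we can choose $p,q\in L$ with $\beta(\bar p)\approx\beta(\bar x)$ and $\beta(\bar q)\approx\beta(\bar y)$. The pair $(p,q)$ is balanced. Let $h$ and $y'$ be given by Proposition 3.5, and put $t=b(hx)$ and $t'=b(hy')$.

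By Lemma 1.2(3), $L(t)$ is within $O(1)$ of $[p,hx]$. Since $(p,hx)$ is tame, Proposition 3.2(2) and Lemma 1.2(2) place $f(t)$ within $O(1)$ of the interval with endpoints $\beta(\bar p)$ and $\beta(\bar x)$. Thus $f(t)\approx\beta(\bar x)$. Likewise $f(t')\approx\beta(\bar y)$. By (b),
$$f(t')-f(t+m\|v\|)\approx\theta_{\bar v}(\bar x,\bar y)-m\|\bar v\|\geq\eta .$$
If $E$ is large, (c) forces $t'>t+m\|v\|$. Then (a) gives $t'-t-m\|v\|\gtrsim\eta$. Hence $\theta_v(hx,hy')\geq m\|v\|+\eta-E$ for a suitable $E=O(1)$. Take $v'=h^{-1}vh$. ∎

## 4. Burnside groups

### 4.1. General framework

We now state the construction of Delzant and Gromov [DG08], in the form given in [Cou14].

**Theorem 4.1.** *There are absolute positive constants $\delta,\Delta,\rho$, with $\rho\geq10^4\delta$, having the following property. Let $G$ and $X$ be as in Theorem 2. There are $\varepsilon>0$, $\lambda\in(0,1/2]$ and $n_1$ such that, for every odd $n\geq n_1$, one can find groups $G_k$ acting by isometries on proper geodesic $\delta$-hyperbolic spaces $X_k$, and sets $R_k\subset G_k$ of hyperbolic elements stable under conjugation and inversion, satisfying:*

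1. *$G_0=G$, and $X_0$ is a rescaled copy of $X$.*
2. *Each $(G_k,X_k,R_k,n)$ satisfies (S1), (S2) and (S3), and $\|r\|\geq\varepsilon$ for all $r\in R_k$.*
3. *$G_{k+1}=\bar G_k$, and $X_{k+1}$ is $\bar X_k$ with its metric multiplied by $\lambda$.*
4. *The direct limit of the $G_k$ is $G/G^n$.*

The set $R_k$ consists of the short hyperbolic elements of $G_k$ that are not proper powers. Properties (S2) and (S3) belong to the small cancellation theorem [Cou14, Corollary 3.12, Propositions 3.15 and 6.7]; a summary is given in [CSW25, Theorem 4.12]. In these references (S1) is expressed by bounding the diameter of the intersection of neighbourhoods of two cylinders. For quasi-convex sets the two formulations agree up to $O(1)$.

The induction step is also stated in [Cou16, Proposition 6.1] and [CS22, Proposition 10.1], with the auxiliary integer $n_1\leq n$ that makes $\varepsilon$ and $\lambda$ independent of $n$. We use the oddness of $n$ only through Theorem 4.1.

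We choose our constants in the following order.

- Take $\sigma=O(1)$ positive, with $\sigma\geq E$, and large enough that, by Lemma 1.3(3), for all $j\in\mathbf N$,
$$\theta_v(x,y)\geq j\|v\|+\sigma\quad\Longrightarrow\quad|[x,y]\cap Y_v|\geq[v^j].\tag{7}$$
- Take an integer $\xi$ with $(\xi-1)\varepsilon\geq A+\sigma$.
- Take $n_0\geq\max\{n_1,\ T_0/\varepsilon,\ 2\xi\}$.

Fix an odd $n\geq n_0$. Then (S4) holds at every rank. Let $m$ be the integer with $n/2-\xi<m\leq n/2-\xi+1$. Elementary moves are unaffected by rescaling, so we identify $X$ with $X_0$. Let $\nu\colon X_k\to X_{k+1}$ be the natural map, and let $x_k$ be the image of $x_0$ in $X_k$.

### 4.2. Moves of rank $k$

**Definition 4.2.** A *move of rank $k$* replaces $y\in X_k$ by $v^{-n}y$, where $v\in G_k$ is hyperbolic and
$$\theta_v(x_k,y)\geq m\|v\|+\sigma .$$
We write $y\to y'$ if a finite, possibly empty, sequence of such moves takes $y$ to $y'$. Two points $y,z\in X_k$ are *joinable* if $y\to w$ and $z\to w$ for some $w$.

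By (7), moves of rank $0$ are $(\xi,n)$-elementary moves. Flips in $X_k$ based at $x_k$ are moves of rank $k$, because for $r\in R_k$ we have
$$n\|r\|/2-A\geq m\|r\|+(\xi-1)\varepsilon-A\geq m\|r\|+\sigma .$$

**Lemma 4.3.** *Let $y\in X_k$. If $\nu(y)\to w$ in $X_{k+1}$, then there is $y'\in X_k$ with $y\to y'$ and $\nu(y')=w$.*

*Proof.* It suffices to treat one move, say $w=\bar v^{-n}\nu(y)$. Since $\lambda\leq1/2$, the condition for this move, measured in $\bar X_k$, gives
$$\theta_{\bar v}(\bar x_k,\bar y)\geq m\|\bar v\|+2\sigma .$$
By Proposition 3.7, flips take $y$ to a point $y''$ such that, for some preimage $v$ of $\bar v$,
$$\theta_v(x_k,y'')\geq m\|v\|+2\sigma-E\geq m\|v\|+\sigma .$$
So $y\to y''\to v^{-n}y''$, and $\nu(v^{-n}y'')=w$. ∎

**Proposition 4.4.** *Let $y,z\in X_k$. If $\nu(y)$ and $\nu(z)$ are joinable, then so are $y$ and $z$.*

*Proof.* Lemma 4.3 gives $y\to y'$ and $z\to z'$ with $\nu(y')=\nu(z')$. By Corollary 3.6, $y'$ and $z'$ are joinable. ∎

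### 4.3. Proofs of the theorems

*Proof of Theorem 2.* Elementary moves translate points by elements of $G^n$. If they take $gx_0$ and $g'x_0$ to a common point, then $hgx_0=h'g'x_0$ for some $h,h'\in G^n$. The action is free, so $g$ and $g'$ agree in $G/G^n$.

Conversely, suppose that $g$ and $g'$ agree in $G/G^n$. Then they agree in some $G_k$. The images of $gx_0$ and $g'x_0$ in $X_k$ are equal, hence joinable. Applying Proposition 4.4 $k$ times shows that $gx_0$ and $g'x_0$ are joinable by moves of rank $0$. These are $(\xi,n)$-elementary moves. ∎

*Proof of Theorem 1.* Elementary moves preserve the image of a word in $\mathbf F/\mathbf F^n$, which gives one implication. For the other, let $X$ be the Cayley tree of $\mathbf F$, based at the identity, and let $w\in\mathbf F^n$. By the preceding proof, $wx_0$ and $x_0$ are joinable by moves of rank $0$. No such move applies to $x_0$, since $\theta_v(x_0,x_0)=0$. Hence $wx_0\to x_0$.

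It remains to read a move $gx_0\to v^{-n}gx_0$ on words. Since $\theta_v(x_0,gx_0)\geq m\|v\|$, the segment $[x_0,gx_0]$ follows the axis of $v$ in the direction of translation for at least $m$ periods. Let $px_0$ be the vertex where it enters the axis, and let $u$ be the label of the first period. Then $v=pup^{-1}$, the reduced word for $g$ has the form $pu^ms$, and $v^{-n}g=pu^{m-n}s$. As $m>n/2-\xi$, this is a $(\xi,n)$-elementary move on words. ∎
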